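\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ct}{c_\theta}
\newcommand{\st}{s_\theta}
\newcommand{\kl}{\kappa_\lambda}

\begin{document}
\begin{center}
{\Large\bf\boldmath Sharp bounds on the Higgs self-coupling\\[.3cm]
and double Higgs-strahlung, from the linear BESS model\\[.3cm]
to any number of doublets and singlets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give the tree-level cross-section for $e^+e^-\to ZHH$ in the linear BESS model to all orders in the heavy scale. We then prove that the correlation between the Higgs self-coupling and the $HZZ$ coupling found in that model has a counterpart in every renormalizable theory of doublets and singlets with an absolutely stable vacuum. In SM units the tree-level couplings obey
$|\kl-\kappa_Z(2\kappa_Z^2-1)|\le 2\kappa_Z[(1-\kappa_Z^2)(L-\kappa_Z^2)]^{1/2}$
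for all $\kappa_Z$ of physical interest, where $L\simeq 65$ is fixed by unitarity. The largest suppression of $\kl$ scales as $\sqrt{1-\kappa_Z}$ and the largest enhancement as $1-\kappa_Z$. We find both optimal coefficients for a given bound on the quartic couplings. For any number of doublets we obtain the exact range of $\kl$ in closed form. We also determine the largest possible deficit in the $ZHH$ cross-section in the decoupling limit.
\end{abstract}

\section{Introduction}

The measured couplings of the Higgs boson to the vector bosons agree with the Standard Model (SM), but its self-coupling is still poorly known. A linear collider at $550$ GeV is expected to measure it to $11\%$, mainly through double Higgs-strahlung, $e^+e^-\to ZHH$ \cite{LCF}. By then the $HZZ$ coupling will be known much more accurately. It is therefore important to know how much freedom the second coupling leaves to the first. We call $\kl$ and $\kappa_Z$ their ratios to the SM values.

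Casalbuoni and Marconi \cite{CM} studied this process in the linear BESS model \cite{BESS}, at first order in $v^2/u^2$, with $u$ the scale of the new particles. They found that the self-coupling and the $Z$-Higgs couplings are modified together, and they suggested that this should be generic beyond the SM. Since then the process has been analyzed with all the relevant dimension-6 operators \cite{Barklow}, and the possible size of $\kl-1$ has been examined in several ways. Unitarity alone gives $|\kl|\lesssim 6.5$, whatever the value of $\kappa_Z$ \cite{DGS}. Power counting suggests $|\kl-1|\lesssim 600\,|\kappa_Z-1|$ for heavy new physics without fine tuning \cite{DMS}. It is also known that $\kl-1$ can be linear in the scalar mixing angle \cite{GH,DGS}. The actual allowed regions have been obtained from numerical scans of models with one or two additional multiplets \cite{GRW,DGS,JL,AHH,Bahl}. We are not aware of a proven bound on $\kl$ in terms of $\kappa_Z$ for an arbitrary number of fields, or of a closed form for the boundary even with two doublets.

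In this paper we derive such bounds at tree level. They hold for any number of doublets and singlets, with or without CP violation or fine tuning, and they involve no expansion in the heavy masses. The main point is that the relation between $\kappa_Z$ and $\kl$ is decided on a single plane in field space. On a plane a stable potential is a sum of squares, by a theorem of Hilbert. It follows that $\kappa_Z$ and $\kl$ are two values of the same quadratic form.

In Section 2 we express the cross-section through three form factors. In Section 3 we evaluate them exactly in the linear BESS model. The general bounds are proved in Section 4. In Section 5 we strengthen them for models with only doublets or only extra singlets, and we construct the potentials which saturate them. In Section 6 we return to the cross-section, and in Section 7 we give some numerical values.

\section{Double Higgs-strahlung production}

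We neglect the electron mass and all the widths. Let $p$ be the total momentum, $s=p^2$, and let $p_{1,2}$ be the Higgs momenta. We define $k_i=p-p_i$, $s_i=k_i^2$ and $x_i=2E_i/\sqrt s$ for $i=1,2$, and $s_3=(p_1+p_2)^2$. In all the models considered here the amplitude for electrons of chirality $\chi$ is $j_{\chi\mu}\epsilon^*_\nu T_\chi^{\mu\nu}$, where $j_\chi$ is the electron current and
\be
T_\chi^{\mu\nu}=F_\chi\, g^{\mu\nu}-\sum_{i=1,2}G_{i\chi}\,k_i^\mu k_i^\nu .
\ee
With $\Pi_{\mu\nu}(k)=-g_{\mu\nu}+k_\mu k_\nu/k^2$, the angular average of $j_\mu j_\nu^*$ is $(2s/3)\Pi_{\mu\nu}(p)$. The phase space is $s\,dx_1dx_2/128\pi^3$. Including the flux, spin and symmetry factors, the unpolarized cross-section is
\be\label{sigma}
\frac{d\sigma}{dx_1dx_2}=\frac{s}{3072\pi^3}\sum_\chi
\Pi_{\mu\mu'}(p)\,\Pi_{\nu\nu'}(p_Z)\,T_\chi^{\mu\nu}T_\chi^{\mu'\nu'} .
\ee

Consider the SM gauge group with any number of Higgs doublets and neutral singlets. We collect the canonically normalized real neutral fields in a vector. The doublet part of the vacuum is $v\,n$, with $|n|=1$ and $v=246$ GeV. The physical scalars have masses $M_k$ and lie along unit vectors $e_k$. One of these, called $e$, is the observed Higgs $H$. Let $I$ multiply the doublets by $i$ and annihilate the singlets. The $kZZ$, $kHZ$ and $HHZZ$ couplings are then measured by $\kappa_k=n\cdot e_k$, $\xi_k=e_k\cdot Ie$ and $\kappa_{ZZ}=|Ie|^2$. We write
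\be
\kappa_Z=n\cdot e=\cos\theta\equiv\ct,\qquad \st\equiv\sin\theta,\qquad
\lambda_{HHH}=\frac{3M_H^2}{v}\,\kl ,
\ee
where $\lambda_{ijk}$ are the third derivatives of the potential. The Goldstone boson lies along $In$, so completeness gives
\be\label{compl}
\sum_{k\ne H}\kappa_k^2=\st^2,\qquad \sum_k\xi_k^2=\kappa_{ZZ}-\ct^2\le\st^2 .
\ee
Apart from a common factor $2g_\chi M_Z^2/[v^2(s-M_Z^2)]$, with $g_\chi$ the coupling of the $Z$ to the electron, the usual diagrams \cite{DKMZ} give
\begin{align}
F&=\kappa_{ZZ}+\sum_k\frac{\kappa_k\,v\lambda_{kHH}}{s_3-M_k^2}
+\sum_{i=1,2}\frac{2\ct^2M_Z^2}{s_i-M_Z^2},\nonumber\\
G_i&=\frac{2\ct^2}{s_i-M_Z^2}+\sum_k\frac{2\xi_k^2}{s_i-M_k^2}.\label{FG}
\end{align}

\section{The linear BESS model}

This model \cite{BESS} has three physical scalars $\rho_a$, $a=U,L,R$, with expectation values $v_a=(v,u,u)$. The neutral vectors are $A=(W_3,Y,V_{3L},V_{3R})$. In the unitary gauge they interact with the scalars through $\frac12\sum_a\rho_a^2(t_a\cdot A)^2$, where
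\be
2t_U=(g_0,-g_1,0,0),\quad 2t_L=(g_0,0,-g_2,0),\quad 2t_R=(0,g_1,0,-g_2).
\ee
The electron couples to $t_\chi\cdot A$, with $t_\chi=(g_0T_{3\chi},g_1y_\chi,0,0)$ and $y_\chi$ the hypercharge.

The potential is quadratic in the $\rho_a^2$. Up to a constant it is therefore $\frac12X^T\mathcal M^2X$, where $X_a=(\rho_a^2-v_a^2)/2v_a$ and $\mathcal M^2$ is the scalar mass matrix. The Higgs direction is $e=(\ct,-\st/\sqrt2,-\st/\sqrt2)$, with $\theta\simeq\sqrt2\,q\,v/u$ in terms of the parameter $q$ of \cite{CM}. Setting $\eta_a=e_a^2/v_a$ and differentiating, we get
\be\label{cubic}
\lambda_{aHH}=[(\mathcal M^2+2M_H^2)\eta]_a,\qquad
\kl=\ct^3-\frac{v}{\sqrt2\,u}\,\st^3 .
\ee
The second relation is familiar from singlet models \cite{DGS,JL}.

Let $K$ be the $3\times4$ matrix with rows $v_at_a$. The vector mass matrix is $K^TK$, and its nonzero eigenvalues are those of $N=KK^T$. Let $\zeta$ be the unit eigenvector of $N$ with eigenvalue $M_Z^2$, and let $E={\rm diag}(e_a/v_a)$. The vertices with two vectors and one or two Higgs bosons are $2K^TEK$ and $2K^TE^2K$. By Eq.~(\ref{cubic}), the latter vertex and the scalar exchange add up to $2K^TDK$, where $D$ is diagonal with
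\be
D_a=\frac{s_3+2M_H^2}{v_a}\,[(s_3-\mathcal M^2)^{-1}\eta]_a .
\ee
For the vector propagators we use $K(s-K^TK)^{-1}=(s-N)^{-1}K$. With $\omega_\chi=(s-N)^{-1}Kt_\chi$, the sum of all the tree diagrams is
\begin{align}
F_\chi&=2M_Z\,\omega_\chi^T\Big[D+2\sum_{i=1,2}EN(s_i-N)^{-1}E\Big]\zeta,\nonumber\\
G_{i\chi}&=4M_Z\,\omega_\chi^TE(s_i-N)^{-1}E\,\zeta .\label{exact}
\end{align}
Eqs.~(\ref{sigma}) and (\ref{exact}) give the cross-section for any $v/u$, $q$ and $s$.

To compare with \cite{CM}, call $M_S$ the mass of the heavy scalar which mixes with $H$. Then
\be
v^2D_U=(s_3+2M_H^2)\left[\frac{\ct\kl}{s_3-M_H^2}+\frac{\ct(\ct-\kl)}{s_3-M_S^2}\right].
\ee
For large $M_S$ the scalar mixing rescales the $HHH$, $HZZ$ and effective $HHZZ$ couplings by $\kl$, $\ct$ and $\ct\kl$. At first order these factors are $1-(3,1,4)\,q^2v^2/u^2$, in agreement with \cite{CM}.

Eq.~(\ref{exact}) also contains an effect of order $s/u^2$, which a rescaling of the SM couplings cannot describe. Define $M_V=g_2u/2$, $g^{-2}=g_0^{-2}+g_2^{-2}$ and $g'^{-2}=g_1^{-2}+g_2^{-2}$. Eliminating $V_{3L}$ and $V_{3R}$ from the propagator we find
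\be
\omega_{\chi U}=\frac v2\,\frac{g^2r\,T_{3\chi}-g'^2r'\,y_\chi}{s-v^2(g^2r+g'^2r')/4},\qquad
\frac1r=1+\frac{g^2}{g_2^2}\,\frac{s}{M_V^2-s},
\ee
where $r'$ is obtained from $r$ by $g\to g'$. For $v/u\to0$ at fixed $s/M_V^2$, below the heavy resonances, the other factors in Eq.~(\ref{exact}) reduce to the SM ones. With $\tau=g'^2/g^2$ this gives
\be\label{ratio}
\frac{\sigma}{\sigma_{SM}}\longrightarrow
\frac{(r-\tau r')^2+4\tau^2r'^2}{(1-\tau)^2+4\tau^2}.
\ee
This factor is absent from \cite{CM}. Its first-order term corresponds to the electron-Higgs contact operators of \cite{Barklow}.

\section{Models with doublets and singlets}

We now turn to the general models of Section 2. We assume that:
\begin{itemize}
\item[(a)] the potential $V$ is a gauge-invariant polynomial of degree four, and the electroweak vacuum $\phi_0$ is an absolute minimum;
\item[(b)] on the neutral fields the quartic part obeys $V^{(4)}(\phi)\le\Lambda|\phi|^4/4$.
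\end{itemize}
We measure $\Lambda$ in units of the SM quartic coupling,
\be
L=\frac{2\Lambda v^2}{M_H^2},\qquad \ell=\sqrt L .
\ee
Condition (b) follows from the usual unitarity requirement $|a_0|\le1/2$ at high energy \cite{LQT}. A real field with quartic term $\lambda\varphi^4/4$ has $|a_0|=6\lambda/32\pi$, so we may always take $\Lambda=8\pi/3$. A doublet with quartic term $\lambda(\Phi^\dagger\Phi)^2$ has $|a_0|=6\lambda/16\pi$ in the singlet channel. This applies to each normalized combination of doublets, so without singlets we may take $\Lambda=4\pi/3$. The two cases give $L\simeq65$ and $L\simeq32.5$. In what follows $0<\theta<\pi/4$ and $\ell\cos2\theta\ge1$. This covers $0.9\le\kappa_Z<1$ for any $L\ge3$.

It is convenient to use the dimensionless potential
\be
U(\phi)=\frac{8}{M_H^2v^2}\,[V(\phi_0-vn+v\phi)-V(\phi_0)] .
\ee
Changing the sign of all the doublets is a gauge transformation, so it leaves $U$ invariant. Thus $U\ge0$, $U(\pm n)=0$ and $U^{(4)}\le L|\phi|^4$. Subscripts on $U$ will denote directional derivatives at $\phi=n$. The definitions of $e$ and $\kl$ become
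\be\label{eigen}
U_{e\xi}=8\,e\cdot\xi\quad\mbox{for all }\xi,\qquad U_{eee}=24\,\kl .
\ee

Write $e=\ct n+\st f$, with $f$ a unit vector orthogonal to $n$, and restrict $U$ to the plane $\phi=xn+yf$. Hilbert's theorem \cite{Hilbert} states that a non-negative real polynomial of degree at most four in two variables is a sum of squares of real polynomials of degree at most two. (Sums of squares are used to certify boundedness from below in \cite{AA}.) On the plane we thus have $U=|R|^2$ for a vector of polynomials $R$, which vanishes at $\pm n$. We expand it as
\be\label{R}
R(n+\xi)=J\xi+P(\xi,\xi),
\ee
with $J$ linear and $P$ symmetric and bilinear. Since $|P(\xi,\xi)|^2=U^{(4)}(\xi)$, the component of $P$ along any unit vector is a form with eigenvalues in $[-\ell,\ell]$.

The condition $R(-n)=0$ gives $Jn=2P(n,n)$. The first of Eqs.~(\ref{eigen}) gives $Je\cdot J\xi=4\,e\cdot\xi$, so $Je/2$ is a unit vector. Let $Q=\frac12Je\cdot P$ be the corresponding component of $P$. Then $Q(n,n)=\frac14Je\cdot Jn=\ct$. Also, the cubic term of $U(n+te)$ is $4Q(e,e)t^3$. We have obtained
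\be\label{key}
\kappa_Z=Q(n,n),\qquad \kl=Q(e,e),\qquad -\ell\le Q\le\ell .
\ee

For $\mu\ge0$ the matrix $ee^T-\mu\,nn^T$ has trace $1-\mu$ and determinant $-\mu\st^2$. The moduli of its eigenvalues add up to $[(1-\mu)^2+4\mu\st^2]^{1/2}$. Taking its trace with $Q$ we get
\be
|\kl-\mu\ct|\le\ell\,\sqrt{(\mu-\cos2\theta)^2+\sin^22\theta}.
\ee
We choose $\mu=\cos2\theta\mp\ct\sin2\theta/\sqrt{L-\ct^2}$. Both values are non-negative because $\ell\cos2\theta\ge\ct$. The result is our first bound:
\be\label{B1}
\boxed{\;\big|\kl-\kappa_Z(2\kappa_Z^2-1)\big|\le2\kappa_Z\sqrt{(1-\kappa_Z^2)(L-\kappa_Z^2)}\;}
\ee

For small $\theta$ the upper limit can be much improved. We split $\st f=d+z$ into its doublet and singlet parts. On the line $\phi=xn$, the degree of $U$, its symmetry and the minimum conditions imply
\begin{align}
U&=\tfrac18U_{nn}(x^2-1)^2, & \partial_dU&=\tfrac12U_{nd}(x^3-x),\nonumber\\
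\partial_zU&=\tfrac12U_{nz}(x^2-1), & \partial_d\partial_zU&=U_{dz}\,x,
\end{align}
while $\partial_d^2U$ and $\partial_z^2U$ are even quadratic polynomials in $x$. Differentiating at $x=1$ we find
\be
U_{eee}=3\ct^3U_{nn}+3\ct^2(3U_{nd}+U_{nz})+3\ct(2U_{dz}+\st^2U_{nnff})+\st^3U_{fff}.
\ee
Eq.~(\ref{eigen}) gives $\ct U_{nn}+U_{nd}+U_{nz}=8\ct$ and $\ct U_{nd}+U_{dd}+U_{dz}=8|d|^2$. Hence we have the sum rule
\be\label{sum}
\kl=\ct^3-\frac{\ct}{4}\,(U_{dd}-8|d|^2)+\frac{\ct\st^2}{8}\,U_{nnff}+\frac{\st^3}{24}\,U_{fff}.
\ee

Let $a=U_{nn}/8$, $a'$ and $a''=U_{nnff}/4$ be the coefficients of $x^4$, $y^4$ and $x^2y^2$ in $U$. Averaging condition (b) over the sign of $y$ gives
\be\label{mixed}
a,a'\le L,\qquad a''\le2L+2\sqrt{(L-a)(L-a')}.
\ee
The positivity of $U(n+yf)$ gives $U_{fff}^2\le72\,a'U_{ff}$. From $\st f=e-\ct n$ we get $\st^2U_{ff}=8(\ct^2a-\cos2\theta)$. The last two terms of Eq.~(\ref{sum}) therefore add up to at most
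\be
\st^2\Big[\ct L+\sqrt{(L-a')\,\ct^2(L-a)}+\sqrt{a'\,(\ct^2a-\cos2\theta)}\Big].
\ee
The Cauchy--Schwarz inequality eliminates $a$ and $a'$. Finally, $d$ is orthogonal to the Goldstone direction, so $U_{dd}\ge8|d|^2$ if $H$ is the lightest physical neutral scalar. In that case
\be\label{B2}
\boxed{\;\kl\le\ct^3+\st^2\Big[\ct L+\sqrt{L(\ct^2L-\cos2\theta)}\Big]\;}
\ee
For an arbitrary spectrum we still have $U_{dd}\ge0$, and the bound holds with $2\ct\st^2$ added to the right-hand side.

\section{Models with only doublets or only extra singlets}

Suppose first that there are no singlets. Then $U$ is even, and we may replace $R$ by the vector made of its even and odd parts. Both vanish at $\pm n$, so on the plane
\be
U=|P(\phi,\phi)-P(n,n)|^2+b^2y^2 .
\ee
Let $\beta=|P(n,e)|$. The condition $|Je|=2$ reads $4\beta^2+b^2\st^2=4$, and $Q=P(n,e)\cdot P$. Since $Q\ne0$, we have $0<\beta\le1$. The form $\hat Q=Q/\beta$ is again a component of $P$ along a unit vector. Hence
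\be\label{Qhat}
\hat Q(n,n)=\frac{\ct}{\beta},\quad \hat Q(n,e)=\beta,\quad
-\ell\le\hat Q\le\ell,\quad \kl=\beta\,\hat Q(e,e).
\ee
Conversely, every such pair $(\beta,\hat Q)$ is realized with two doublets. Let $\Phi_1$ and $\Phi_2$ have neutral components with real parts $x/\sqrt2$ and $y/\sqrt2$, and take
\begin{align}
U={}&\Big(2\hat Q_{ab}\Phi_a^\dagger\Phi_b-\frac{\ct}{\beta}\Big)^2
+\frac{8(1-\beta^2)}{\st^2}\,\Phi_2^\dagger\Phi_2\nonumber\\
&+16L\big(\Phi_1^\dagger\Phi_1\,\Phi_2^\dagger\Phi_2-|\Phi_1^\dagger\Phi_2|^2\big).\label{model}
\end{align}
The last term is non-negative and vanishes on neutral fields. Conditions (a), (b) and Eq.~(\ref{eigen}) are therefore satisfied. It remains to find the extrema of $\kl$ in Eq.~(\ref{Qhat}).

The Cauchy--Schwarz inequality for the non-negative forms $\ell\mp\hat Q$ gives
\be\label{CS}
\big(\ell\mp\hat Q(e,e)\big)\big(\ell\mp\ct/\beta\big)\ge(\ell\ct\mp\beta)^2 .
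\ee
Take the upper signs. Since $\ell\ct>1\ge\beta$, we get
\be
\hat Q(e,e)\le\ell-\frac{(\ell\ct-1)^2}{\ell-\ct}=\ct+\st^2\,\frac{L-1}{\ell-\ct}.
\ee
This number is positive, so it also bounds $\kl$. Equality holds for $\beta=1$ and $\ell-\hat Q$ of rank one. This choice is allowed, because ${\rm tr}\,\hat Q=(L-1)/(\ell-\ct)>0$ ensures $\hat Q\ge-\ell$.

For the minimum, notice that $|\hat Qn|^2\le L$ is equivalent to
\be
\beta^4-(2\ct^2+\st^2L)\beta^2+\ct^2\equiv(\beta^2-\beta_-^2)(\beta^2-\beta_+^2)\le0 ,
\ee
where $0<\beta_-<1<\beta_+$ and $\beta_-\beta_+=\ct$. The lower signs in Eq.~(\ref{CS}) give, after rearrangement,
\be
\kl\ge\ct(2\beta_-^2-1)+(\beta^2-\beta_-^2)\left[2\ct-\frac{\beta_+^2-\beta^2}{\ell\beta+\ct}\right].
\ee
Since $\beta_+^2\le2\ct^2+\st^2L$, the square bracket is non-negative if $2\ct\beta_-\ge\st^2\ell$. As $\beta_-^2\ge\ct^2/(2+\st^2L)$, it is enough that
\be\label{cond}
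\st^4L\,(2+\st^2L)\le4\ct^4 .
\ee
This holds for $\kappa_Z\ge0.94$ when $L\le32.5$. The value $\ct(2\beta_-^2-1)$ is reached for $\beta=\beta_-$ and $\hat Q$ traceless, with eigenvalues $\pm\ell$. Convex combinations of the two extremal potentials give all the intermediate values. Under condition (\ref{cond}), the exact range for any number of doublets greater than one is therefore
\be\label{B3}
\boxed{\;\ct\Big[\cos2\theta+\st^2L-\st\sqrt{4\ct^2(L-1)+\st^2L^2}\Big]\le\kl\le
\ct+\st^2\,\frac{L-1}{\sqrt L-\ct}\;}
\ee

No condition on the spectrum was imposed here. At the upper end point the extra neutral scalars of Eq.~(\ref{model}) are massless. At the lower one their squared masses are
\be\label{masses}
M_H^2\,\frac{\beta_+^2-\ct^2}{\st^2},\qquad M_H^2\,\frac{1-\beta_-^2}{\st^2}.
\ee
Both exceed $M_H^2$ and grow as $M_H^2\sqrt{L-1}/\theta$ for $\theta\to0$.

The lower end point remains the exact minimum if (b) is replaced by the full set of high-energy unitarity conditions. In the eigenbasis of $\hat Q$ the standard two-doublet couplings of Eq.~(\ref{model}) are $\lambda_1=\lambda_2=\lambda_3=2\Lambda$, $\lambda_4=-4\Lambda$ and $\lambda_{5,6,7}=0$. The eigenvalues of the scattering matrix are $\lambda_1$, $\lambda_3$, $\lambda_1\pm\lambda_4$, $\lambda_3\pm\lambda_4$, $\lambda_3+2\lambda_4$ and $3\lambda_1\pm(2\lambda_3+\lambda_4)$ \cite{JL}. None exceeds $6\Lambda$ in modulus, so $|a_0|\le1/2$ in every channel for $\Lambda=4\pi/3$.

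Suppose now that there is one doublet and any number of singlets, as in the scalar potential of Section 3. Then $U$ is even in $x$, and the same splitting gives
\be\label{singlet}
U=|A(x^2-1)+A'y^2+A''y|^2+b^2x^2y^2 ,
\ee
with constant vectors $A,A',A''$ and $|A'|\le\ell$. With $B=\ct A+\st A''/2$, Eq.~(\ref{eigen}) is equivalent to
\be
A\cdot B=\ct,\qquad |B|^2+\frac{b^2\st^2}{4}=1,\qquad
\kl=\ct^3+2\ct(1-|B|^2)+\st^2B\cdot A' .
\ee
Using $|B\cdot A'|\le\ell|B|$ and $|B|\le1$ we obtain
\be\label{B4}
\ct^3-\st^2\sqrt L\le\kl\le\ct^3+2\ct+\frac{\st^4L}{8\ct}.
\ee
The lower limit is attained for $b=0$, $A=\ct B$ and $A'=-\ell B$. The upper limit is the counterpart, in the full theory, of the condition $\kl\le3$ known for a potential truncated at $(\Phi^\dagger\Phi)^3$ \cite{GSW}.

Eq.~(\ref{singlet}) also shows that the bound (\ref{B2}) is optimal for small $\theta$. For $L>4/3$, fix $b^2$ strictly between $4$ and $2L+2\sqrt{L(L-1)}$. Take vectors with one component, $B=(1-b^2\st^2/4)^{1/2}$, $A=\ct/B$ and $A'=0$. Then $A\to1$ as $\theta\to0$, so condition (b), which here coincides with Eq.~(\ref{mixed}), holds for small $\theta$. The second scalar is heavier than $H$ because $A>1$. The self-coupling is $\kl=\ct^3+\ct\st^2b^2/2$.

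Likewise, the lower limits in Eqs.~(\ref{B1}) and (\ref{B3}) agree at first order in $\theta$. Set $\delta=1-\kappa_Z$. Among all the models which satisfy (a) and (b) and have $H$ as the lightest neutral scalar, we conclude that
\begin{align}
\inf\kl&=1-\sqrt{8(L-1)\,\delta}+{\cal O}(\delta),\nonumber\\
\sup\kl&=1+\Big[2L+2\sqrt{L(L-1)}-3\Big]\delta+o(\delta).\label{asym}
\end{align}

\section{Deviations in the cross-section}

To pass from the couplings to the process we must control the exchange of the other neutral scalars in Eq.~(\ref{FG}). Let all their masses be at least $M\ge2\sqrt s$. Their contribution to $F$ is $-M_H^2U_{eew}/8$, where
\be
w=\sum_{k\ne H}\frac{\kappa_k\,e_k}{M_k^2-s_3}.
\ee
We apply Hilbert's theorem again, now on the plane through $n$ with directions $e$ and $w$. The expansion (\ref{R}) gives
\be
U_{eew}=4Jw\cdot P(e,e)+8Je\cdot P(e,w),\qquad |U_{eew}|\le4\ell\,(|Jw|+4|w|).
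\ee
By Eq.~(\ref{compl}), $|w|\le\st/(M^2-s_3)$. In the same way $|Jw|^2=U_{ww}/2$ gives $|Jw|\le2\st M/[M_H(M^2-s_3)]$. Therefore, at every point of phase space,
\begin{align}
\left|F-\ct^2F^{SM}-\frac{3M_H^2\ct(\kl-\ct)}{s_3-M_H^2}\right|
&\le\st^2+\st\sqrt L\,\frac{M_H(M+2M_H)}{M^2-s_3},\nonumber\\
\big|G_i-\ct^2G_i^{SM}\big|&\le\frac{2\st^2}{M^2-s_i}.\label{amp}
\end{align}
Together with Eq.~(\ref{B1}), these inequalities bound the whole amplitude in terms of $\kappa_Z$. Inserting them in Eq.~(\ref{sigma}) we get
\be
\frac{\Delta\sigma}{\sigma_{SM}}=\gamma\,(\kl-1)+{\cal O}(\theta^2)+{\cal O}(\theta M_H/M).
\ee
Here $\gamma=\partial\ln\sigma/\partial\kl$ is evaluated in the SM, and $\gamma\simeq0.56$ at $500$ GeV \cite{Barklow}. The constants in the remainders depend on $s$ and $L$, but not on the model or on the number of its fields.

By Eq.~(\ref{masses}), the extremal two-doublet model satisfies the condition on the masses when $\theta$ is small enough. The largest possible deficit is thus
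\be\label{deficit}
\inf\frac{\Delta\sigma}{\sigma_{SM}}=-\gamma\sqrt{8(L-1)\,\delta}\;
\Big[1+{\cal O}(\sqrt\delta)+{\cal O}(M_H/M)\Big].
\ee
In contrast, Eq.~(\ref{B2}) limits any excess to ${\cal O}(\delta)+{\cal O}(\sqrt\delta\,M_H/M)$.

\section{Numerical results}

All the numbers below are direct evaluations of the closed formulas, with $M_H=125$ GeV.

For the linear BESS model we take $\tau=0.30$ and two of the points studied in \cite{CM}. For $(g/g_2,M_V)=(0.3,\,800\mbox{ GeV})$ the factor (\ref{ratio}) is $0.91$ at $\sqrt s=500$ GeV. For $(0.6,\,1500\mbox{ GeV})$ it is $0.93$ at $500$ GeV and $0.65$ at $1$ TeV. These shifts are present even for $q=0$, and they are comparable with the $20\%$ threshold used in \cite{CM}. The insensitivity to the energy reported there does not survive the inclusion of heavy vector exchange.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l||c|c|c|}
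\hline
$\kappa_Z$ & Doublets and singlets & Extra singlets only & Doublets only\\
 & $L=65$ & $L=65$ & $L=32.5$\\
\hline\hline
$0.95$ & $[-3.99,\ 5.52]$ & $[0.07,\ 2.84]$ & $[-0.60,\ 1.60]$\\
$0.99$ & $[-1.29,\ 3.19]$ & $[0.80,\ 2.96]$ & $[-0.09,\ 1.13]$\\
$0.999$ & $[0.28,\ 1.26]$ & $[0.98,\ 1.26]$ & $[0.55,\ 1.02]$\\
$0.9999$ & $[0.77,\ 1.03]$ & $[0.99,\ 1.03]$ & $[0.84,\ 1.01]$\\
\hline
\end{tabular}
\end{center}
\caption{\small\textit{Bounds on $\kl$ from Eqs.~(\ref{B1}), (\ref{B2}), (\ref{B3}) and (\ref{B4}), rounded outwards. To this accuracy they hold for any scalar spectrum.}}
\end{table}

The general bounds are shown in Table 1. The first entry of the last column is close to the range $-0.5\lesssim\kl\lesssim1.5$ found by scanning the two-doublet model \cite{AHH}. Eq.~(\ref{B3}) shows that neither further doublets nor CP violation can take $\kl$ outside the tabulated interval. For doublets at $500$ GeV, the leading term of Eq.~(\ref{deficit}) is about $-9\sqrt\delta$. This is a deficit of $9\%$ already for $\delta=10^{-4}$.

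The Table also bears on the problem, left open in \cite{CM}, of distinguishing among decoupling models. Suppose that $\kappa_Z\ge0.99$ and that $\kl$ differs from one by more than $22\%$, twice the projected error \cite{LCF}. Under our assumptions an enhancement then requires a singlet, and a suppression requires a second doublet. Neither could come from the scalar mixing of the linear BESS model, Eq.~(\ref{cubic}).

These statements concern tree-level couplings. When the quartic couplings approach the unitarity limit, loops of the new scalars can shift $\kl$ by an amount of order one even without mixing \cite{KOSY,Bahl}. Such corrections must be added before comparing with data. They also shift $\kappa_Z$, an effect included in the estimate of \cite{DMS}, so Eq.~(\ref{asym}) does not contradict that estimate. For more weakly coupled theories our formulas apply with a smaller $L$ and give narrower intervals.

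\section{Conclusions}

We have obtained the complete tree-level cross-section for double Higgs-strahlung in the linear BESS model. We have then turned the correlation between Higgs couplings suggested in \cite{CM} into inequalities valid for any number of doublets and singlets. For a given bound on the quartic couplings, Eqs.~(\ref{B1}) and (\ref{B2}) together are optimal at leading order in $1-\kappa_Z$. Eq.~(\ref{B3}) gives the exact range for doublets, and Eq.~(\ref{deficit}) gives the largest deficit in the cross-section.

The proofs need an absolutely stable vacuum and say nothing about metastable ones. They also do not cover triplets or quadruplets \cite{DMS}, for which $\kappa_Z$ no longer measures the angle between the Higgs direction and the vacuum. The exact boundary at finite $1-\kappa_Z$, when doublets and singlets are both present, remains to be found.

\begin{thebibliography}{99}
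\bibitem{LCF} M. Berggren et al., arXiv:2603.19884.
\bibitem{CM} R. Casalbuoni and L. Marconi, hep-ph/0207280.
\bibitem{BESS} R. Casalbuoni, S. De Curtis, D. Dominici and M. Grazzini, Phys. Rev. \textbf{D56} (1997) 5731.
\bibitem{Barklow} T. Barklow, K. Fujii, S. Jung, M.E. Peskin and J. Tian, arXiv:1708.09079.
\bibitem{DGS} L. Di Luzio, R. Gr\"ober and M. Spannowsky, Eur. Phys. J. \textbf{C77} (2017) 788.
\bibitem{DMS} G. Durieux, M. McCullough and E. Salvioni, JHEP \textbf{12} (2022) 148; erratum \textbf{02} (2023) 165.
\bibitem{GH} J.F. Gunion and H.E. Haber, Phys. Rev. \textbf{D67} (2003) 075019.
\bibitem{GRW} R.S. Gupta, H. Rzehak and J.D. Wells, Phys. Rev. \textbf{D88} (2013) 055024.
\bibitem{JL} D. Jur\v{c}iukonis and L. Lavoura, arXiv:1807.04244.
\bibitem{AHH} F. Arco, S. Heinemeyer and M.J. Herrero, arXiv:2005.10576; see also arXiv:2203.12684.
\bibitem{Bahl} H. Bahl et al., arXiv:2603.26633.
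\bibitem{DKMZ} A. Djouadi, W. Kilian, M. M\"uhlleitner and P.M. Zerwas, Eur. Phys. J. \textbf{C10} (1999) 27.
\bibitem{LQT} B.W. Lee, C. Quigg and H.B. Thacker, Phys. Rev. \textbf{D16} (1977) 1519. We use the criterion $|a_0|\le1/2$ as in \cite{DGS}.
\bibitem{Hilbert} D. Hilbert, Math. Ann. \textbf{32} (1888) 342.
\bibitem{AA} F. Abu-Ajamieh, arXiv:2611.01997.
\bibitem{GSW} C. Grojean, G. Servant and J.D. Wells, Phys. Rev. \textbf{D71} (2005) 036001.
\bibitem{KOSY} S. Kanemura, Y. Okada, E. Senaha and C.-P. Yuan, Phys. Rev. \textbf{D70} (2004) 115002.
\end{thebibliography}
\end{document}
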